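\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short proof of the duality of moduli]{A short proof of the duality of moduli in regular metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30L10; Secondary 30C65, 28A75}

\begin{abstract}
Lohvansuu and Rajala extended the duality between the moduli of connecting paths and separating surfaces to complete Ahlfors regular spaces with a weak $1$-Poincar\'e inequality. We give a short proof of their theorem, in which both inequalities come from one smoothing estimate. The proof covers doubling measures, and the constant does not depend on the exponent.
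\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d,\mu)$ be a metric measure space and let $\mathscr M$ be a family of Borel measures on $X$. A Borel function $\rho\colon X\to[0,\infty]$ is \emph{admissible} for $\mathscr M$ if $\int\rho\,d\nu\geq1$ for each $\nu\in\mathscr M$. Following Fuglede \cite{Fuglede}, the \emph{$p$-modulus} of $\mathscr M$ is
\[
\modd_p\mathscr M=\inf\Big\{\int_X\rho^p\,d\mu : \rho\text{ is admissible for }\mathscr M\Big\},
\]
with $\inf\emptyset=\infty$. Path families are included by regarding a rectifiable path $\gamma$ as the measure $\rho\mapsto\int_\gamma\rho\,ds$.

Suppose that $X$ is complete, Ahlfors $Q$-regular with $Q>1$, and supports a weak $1$-Poincar\'e inequality. Let $E$ and $F$ be disjoint nondegenerate continua in a domain $G\subset\subset X$. Two families are attached to this triple. The first, $\Gamma(E,F;G)$, consists of the rectifiable paths from $E$ to $F$ in $G$. The second, $\Gamma^*(E,F;G)$, consists of the compact sets $S\subset\overline G$ such that $E$ and $F$ lie in different components of $G\setminus S$ and $\Ha^{Q-1}(S\cap G)<\infty$. Each such $S$ carries the Hausdorff measure $\Ha^{Q-1}|_{S\cap G}$. As in \cite[Section 3]{LR}, only the part of $S$ inside $G$ is measured. Write $p^*=p/(p-1)$.

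\begin{theorem}[Lohvansuu and Rajala \cite{LR}]\label{thm:duality}
There is a constant $C$, depending only on the data of $X$, such that for all $1<p<\infty$ and all $E,F,G$ as above
\[
\frac1C\leq\big(\modd_p\Gamma(E,F;G)\big)^{1/p}\big(\modd_{p^*}\Gamma^*(E,F;G)\big)^{1/p^*}\leq C,
\]
where a product $0\cdot\infty$ is read as $1$.
\end{theorem}

The Euclidean case, with $C=1$, goes back to Gehring \cite{Gehring} and Ziemer \cite{Ziemer67}. In \cite{LR} the lower bound rests on the theorem of Kallunki and Shanmugalingam \cite{KS} that modulus equals locally Lipschitz capacity, and on a coarea estimate for upper gradients derived from maximal function inequalities. The upper bound uses an extremal function, Whitney coverings of paths, the maximal theorem, Fuglede's lemma, and results of Korte and Lahti \cite{KL} on sets of finite perimeter.

Jones and Lahti \cite{JL} proved a version for perimeter measures and more general sets $E,F$, using BV theory and fine potential theory. Lohvansuu \cite{LohTorus} observed that the upper bound can also be reached by building a Lipschitz function from each surface. His argument again uses an extremal function, maximal functions and Fuglede's lemma. Eriksson-Bique and Poggi-Corradini found the sharp lower bound when $G=X$ is a compact space of finite Hausdorff measure \cite{EPsharp}, and extended the theorem of \cite{KS} to locally complete spaces \cite{EPdensity}.

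We derive both bounds from a single estimate, Proposition \ref{prop:smooth}: if $u$ satisfies a Poincar\'e inequality with a measure $\nu$ on the right, then the slope of a mollification of $u$ is bounded by an average of $\nu$. Taking for $u$ a weighted distance function gives the lower bound. Taking the indicator of one side of a surface gives the upper bound. The proof needs no theorem on capacities or perimeters, and no maximal functions, Whitney coverings, extremal functions or exceptional families. Beyond textbook real and functional analysis we quote only the quasiconvexity of $X$, and only to know that components of open sets are open.

Several ingredients are borrowed, although all are proved here. The mollification is a variant of the usual discrete convolution \cite{HKST}. Integration over level sets is the classical route to the lower bound \cite{Gehring,Ziemer67,LR}. In the upper bound we pass from surfaces to functions as in \cite{LohTorus}. The use of a mollified surface measure as an admissible function, together with an exhaustion of both families, appears in $\R^n$ in \cite{LohCodim}, and the Hahn--Banach step is an elementary case of the convex duality developed in \cite{ADS}. Lemma \ref{lem:thick} is a continuity property of the kind proved in $\R^n$ by Hesse \cite{Hesse}, and the idea of working from a compact set on which a Sobolev function is continuous is used in \cite{EPdensity}. The contributions of this note are the short proof of that lemma and the reduction of both bounds to one estimate.

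Section \ref{sec:prelim} fixes the notation. Section \ref{sec:results} states the two bounds for doubling measures and proves the smoothing estimate. The lower bound is proved in Section \ref{sec:lower} and the upper bound in Section \ref{sec:upper}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Doubling measures}
Balls are open, and $tB=B(x,tr)$ if $B=B(x,r)$. The Borel regular measure $\mu$ is \emph{doubling} if $0<\mu(2B)\leq C_\mu\mu(B)<\infty$ for every ball $B$. This holds if $X$ is \emph{Ahlfors $Q$-regular}, that is, if $\mu(B(x,r))$ is uniformly comparable to $r^Q$ for $0<r<\diam X$. From now on $X$ is complete and $\mu$ is doubling. Then closed bounded sets are compact and $\mu$ is a Radon measure.

\subsection{Moduli}
The one general property of the modulus that we need is due to Ziemer \cite[Lemma 2.3]{Ziemer69}.

\begin{lemma}\label{lem:increasing}
If $1<p<\infty$ and $\mathscr M_1\subset\mathscr M_2\subset\cdots$, then
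$\modd_p\bigcup_j\mathscr M_j=\lim_j\modd_p\mathscr M_j$.
\end{lemma}

\begin{proof}
The inequality $\geq$ is clear. Suppose the limit is less than $M^p<\infty$, and choose $\rho_j$ admissible for $\mathscr M_j$ with $\|\rho_j\|_p<M$. A subsequence converges weakly to some $\rho$ with $\|\rho\|_p\leq M$. Given $\varepsilon>0$, Mazur's lemma provides convex combinations $\sigma_j$ of $\rho_j,\rho_{j+1},\dots$ with $\|\sigma_j-\rho\|_p\leq2^{-j}\varepsilon$. Each $\sigma_j$ is admissible for $\mathscr M_j$, so $\sup_j\sigma_j$ is admissible for the union. It is bounded by $|\rho|+\sum_j|\sigma_j-\rho|$, whose norm is at most $M+\varepsilon$.
\end{proof}

\subsection{Upper gradients}
A Borel function $\rho\geq0$ is an \emph{upper gradient} of a real function $u$ in a set $D$ if
\begin{equation}\label{eq:ug}
|u(x)-u(y)|\leq\int_\gamma\rho\,ds
\end{equation}
whenever $\gamma$ is a rectifiable path in $D$ with endpoints $x,y$. Put
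\[
\Lip u(x)=\limsup_{z\to x}\frac{|u(z)-u(x)|}{d(z,x)}.
\]
If $\rho$ is bounded on $\gamma$ and $\Lip u\leq\rho$ on $\gamma$, then \eqref{eq:ug} holds. Indeed, in the arc length parametrization $u\circ\gamma$ has bounded Dini derivatives, so it is Lipschitz, and $|(u\circ\gamma)'|\leq\rho\circ\gamma$ almost everywhere.

\subsection{Codimension 1 spherical Hausdorff measure}
For $Z\subset X$ let $\Ha_\varepsilon(Z)$ be the infimum of $\sum_i\mu(B_i)/r_i$ over the finite or countable covers of $Z$ by balls $B_i$ of radii $r_i\leq\varepsilon$. Then $\Ha=\lim_{\varepsilon\to0}\Ha_\varepsilon$ is a Borel measure. In an Ahlfors $Q$-regular space with $Q>1$ it is comparable to $\Ha^{Q-1}$, with constants depending only on $Q$ and the regularity constants.

\subsection{Poincar\'e inequalities}
Let $u_B$ denote the mean of $u$ over $B$. We assume from now on that $X$ supports a \emph{weak $1$-Poincar\'e inequality}: there are $C_P>0$ and $\lambda\geq1$ such that
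\[
\frac1{\mu(B)}\int_B|u-u_B|\,d\mu\leq\frac{C_P\diam B}{\mu(\lambda B)}\int_{\lambda B}\rho\,d\mu
\]
for every ball $B$, every $u\in L^1_{\rm loc}(X)$ and every upper gradient $\rho$ of $u$ in $X$. If $B$ has radius $r$, this gives
\begin{equation}\label{eq:PI}
\int_B|u-u_B|\,d\mu\leq2C_Pr\int_{\lambda B}\rho\,d\mu.
\end{equation}
For \eqref{eq:PI} it is enough that $u$ be a bounded Borel function with upper gradient $\rho$ in the closed set $\overline{\lambda B}$, since we may put $u=0$ and $\rho=\infty$ elsewhere.

A complete doubling space with a Poincar\'e inequality is quasiconvex: any two points are joined by a path of length at most a fixed multiple of their distance \cite[Theorem 8.3.2]{HKST}. In particular, components of open subsets of $X$ are open.

The letter $C$ denotes positive constants that depend only on $C_\mu$, $C_P$ and $\lambda$. They never depend on $p$.

\subsection{Averaging operators}
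Fix a domain $G\subset\subset X$, and from now on write $\|\cdot\|_p$ for the norm of $L^p(G)$. The distance to the empty set is $\infty$. The compact sets
\[
K_j=\{x\in G:\dist(x,X\setminus G)\geq1/j\}
\]
increase, and every path in $G$ lies in one of them. Given $\delta>0$ and $x\in G$, put
\[
R(x)=\tfrac12\min\{\delta,\dist(x,X\setminus G)\},\qquad B_x=B(x,R(x))\subset G.
\]
For a finite Borel measure $\nu$ and a Borel function $h\geq0$ on $G$ define
\[
A_\delta\nu(x)=\frac{\nu(B_x)}{\mu(B_x)},\qquad
A_\delta^*h(y)=\int_{\{x\in G\,:\,y\in B_x\}}\frac{h(x)}{\mu(B_x)}\,d\mu(x),
\]
and write $A_\delta h=A_\delta(h\mu)$ when $h$ is integrable. The set $\{(x,y):y\in B_x\}$ is open, so $\nu(B_x)$ and $\mu(B_x)$ are lower semicontinuous in $x$. Hence $A_\delta\nu$ is Borel and bounded on compact subsets of $G$. By Tonelli's theorem $A^*_\delta h$ is Borel and
\begin{equation}\label{eq:adjoint}
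\int_Gh\,A_\delta\nu\,d\mu=\int_GA_\delta^*h\,d\nu.
\end{equation}

\begin{lemma}\label{lem:average}
Let $1<p<\infty$ and let $h\in L^p(G)$ be nonnegative and Borel. Then $\|A_\delta h\|_p$ and $\|A_\delta^*h\|_p$ are at most $C_\mu^2\|h\|_p$.
\end{lemma}

\begin{proof}
If $y\in B_x$, then $|R(y)-R(x)|<R(x)/2$, and so $x\in2B_y\subset4B_x$. Thus $\mu(B_x)\geq C_\mu^{-2}\mu(2B_y)$, and it follows that $A_\delta^*1\leq C_\mu^2$. By Jensen's inequality and \eqref{eq:adjoint},
\[
\int_G(A_\delta h)^p\,d\mu\leq\int_GA_\delta(h^p)\,d\mu=\int_Gh^pA_\delta^*1\,d\mu\leq C_\mu^2\int_Gh^p\,d\mu.
\]
The bound for $A_\delta^*$ follows from \eqref{eq:adjoint} and the bound for $A_\delta$ in $L^{p^*}(G)$.
\end{proof}

\section{Main results}\label{sec:results}

Fix $1<p<\infty$ and disjoint continua $E,F\subset G$. Let $\Gamma=\Gamma(E,F;G)$, and define $\Gamma^*$ like $\Gamma^*(E,F;G)$, with $\Ha$ in place of $\Ha^{Q-1}$. Admissible functions for these families need only be defined on $G$. The constant $1/\dist(E,F)$ is admissible for $\Gamma$, so $\modd_p\Gamma<\infty$.

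\begin{theorem}\label{thm:lower}
If $\modd_{p^*}\Gamma^*<\infty$, then
\[
(\modd_p\Gamma)^{1/p}(\modd_{p^*}\Gamma^*)^{1/p^*}\geq1/C.
\]
\end{theorem}

\begin{theorem}\label{thm:upper}
If $\modd_p\Gamma>0$, then $\modd_{p^*}\Gamma^*<\infty$ and
\[
(\modd_p\Gamma)^{1/p}(\modd_{p^*}\Gamma^*)^{1/p^*}\leq C.
\]
\end{theorem}

These are equivalent to Theorems 3.1 and 3.2 of \cite{LR}. If $\modd_p\Gamma>0$, both of them apply. If $\modd_p\Gamma=0$, then Theorem \ref{thm:lower} forces $\modd_{p^*}\Gamma^*=\infty$. Since $\Ha$ and $\Ha^{Q-1}$ are comparable in the regular case, Theorem \ref{thm:duality} follows.

Both proofs use the next estimate. Write $E_\delta=\{x\in G:\dist(x,E)\leq\delta\}$, and define $F_\delta$ in the same way.

\begin{proposition}\label{prop:smooth}
Let $\delta>0$, and let $u\colon G\to[0,1]$ be a Borel function with $u=0$ on $E_\delta$ and $u=1$ on $F_\delta$. Let $\nu$ be a finite Borel measure on $G$ such that
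\begin{equation}\label{eq:control}
\int_B|u-u_B|\,d\mu\leq r\,\nu(2\lambda B)\quad\text{whenever $B=B(x,r)$ and $2\lambda B\subset G$.}
\end{equation}
Then there is a continuous $v\colon G\to[0,1]$ with $v=0$ on $E$, $v=1$ on $F$, and $\Lip v\leq CA_\delta\nu$ everywhere in $G$.
\end{proposition}

\begin{proof}
Put $r(z)=R(z)/(4\lambda)$ and $k(z,y)=\max\{r(z)-d(z,y),0\}$. The kernel $k$ is $2$-Lipschitz in $z$. Define
\[
m(z)=\int_Gk(z,y)\,d\mu(y),\qquad v(z)=\frac1{m(z)}\int_Gk(z,y)u(y)\,d\mu(y).
\]
Since $v(z)$ is a weighted mean of $u$ over $B_z$, we have $v=0$ on $E$ and $v=1$ on $F$.

Fix $x\in G$. Let $r=r(x)$ and $B=B(x,2r)$, so that $2\lambda B=B_x$, and let $I=\int_B|u-u_B|\,d\mu$. For $z$ near $x$ the function $k(z,\cdot)$ vanishes outside $B$, and so
\[
v(z)=u_B+\frac{n(z)}{m(z)},\qquad\text{where }n(z)=\int_Bk(z,y)\big(u(y)-u_B\big)\,d\mu(y).
\]
We have $|n(x)|\leq rI$, $\Lip n(x)\leq2I$ and $\Lip m(x)\leq2\mu(B)$. Also $m(x)\geq\frac r2\mu(\frac14B)\geq r\mu(B)/C$. The quotient rule, \eqref{eq:control} and doubling give
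\[
\Lip v(x)\leq\frac{\Lip n(x)}{m(x)}+\frac{|n(x)|\Lip m(x)}{m(x)^2}\leq\frac{CI}{r\mu(B)}\leq C\frac{\nu(B_x)}{\mu(B_x)}.
\]
In particular $v$ is continuous at $x$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Two lemmas are needed. The first supplies a function to be smoothed.

\begin{lemma}\label{lem:thick}
Let $M>(\modd_p\Gamma)^{1/p}$. There are $\delta>0$ and a Borel function $u\colon G\to[0,1]$, with $u=0$ on $E_\delta$ and $u=1$ on $F_\delta$, that has an upper gradient $\rho>0$ in $G$ with $\|\rho\|_p<2M$.
\end{lemma}

The second is a weighted form of Eilenberg's inequality, with the classical covering proof; compare \cite[Theorem 7.7]{Mattila} and \cite[Lemma 4.2]{LR}. Here $\int^*$ is the upper integral, that is, the infimum of the integrals of measurable majorants.

\begin{lemma}\label{lem:coarea}
Let $v\colon G\to\R$ satisfy $\Lip v\leq w$, where $w\colon G\to(0,\infty)$ is Borel. Then for every Borel function $g\colon G\to[0,\infty]$
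\[
\int_\R^*\int_{v^{-1}(t)}g\,d\Ha\,dt\leq C\int_Ggw\,d\mu.
\]
\end{lemma}

We deduce the theorem first and prove the lemmas afterwards.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take $M,\delta,u,\rho$ as in Lemma \ref{lem:thick}. By \eqref{eq:PI}, condition \eqref{eq:control} holds with $\nu=2C_P\rho\mu$. Proposition \ref{prop:smooth} gives a function $v$ with $\Lip v\leq w:=CA_\delta\rho$. The function $w$ is positive and finite, and $\|w\|_p\leq CM$ by Lemma \ref{lem:average}.

For $0<t<1$ let $S_t$ be the closure of $v^{-1}(t)$ in $X$. Then $S_t\cap G=v^{-1}(t)$, and $G\setminus S_t$ is the disjoint union of the open sets $\{v<t\}\supset E$ and $\{v>t\}\supset F$. Lemma \ref{lem:coarea} with $g=1$ shows that $\Ha(v^{-1}(t))<\infty$, and hence $S_t\in\Gamma^*$, for almost every $t\in(0,1)$. So every $g$ admissible for $\Gamma^*$ satisfies
\[
1\leq\int_\R^*\int_{v^{-1}(t)}g\,d\Ha\,dt\leq C\int_Ggw\,d\mu\leq CM\|g\|_{p^*}.
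\]
Take the infimum over $g$ and let $M$ decrease to $(\modd_p\Gamma)^{1/p}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:thick}]
We first recall the standard facts on weighted distances. Call $\sigma\colon G\to(0,\infty]$ a \emph{weight} if it is lower semicontinuous and $\inf\sigma>0$. For $K\subset G$ let $d_{\sigma,K}(x,y)$ be the infimum of $\int_\gamma\sigma\,ds$ over the rectifiable paths from $x$ to $y$ in $K$, constant paths included.

If $K$ is compact, then $d_{\sigma,K}$ is lower semicontinuous on $K\times K$. Indeed, paths $\gamma_j$ in $K$ with bounded $\sigma$-integrals have bounded lengths $\ell_j$. Parametrize them on $[0,1]$ with constant speed. By the Arzel\`a--Ascoli theorem, along a subsequence $\ell_j\to\ell$ and $\gamma_j$ converges uniformly to an $\ell$-Lipschitz path $\gamma$ in $K$. Along this subsequence Fatou's lemma gives $\int_\gamma\sigma\,ds\leq\liminf_j\int_{\gamma_j}\sigma\,ds$.

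For a nonempty compact set $Z\subset G$ put
\[
u_{\sigma,Z}(x)=\min\Big\{1,\inf_{z\in Z}d_{\sigma,G}(z,x)\Big\}.
\]
This function vanishes on $Z$, and concatenation of paths shows that $\sigma$ is an upper gradient of it in $G$. It is Borel, since for $t\leq1$ the set $\{u_{\sigma,Z}<t\}$ is the union over $j$ of the projections to the second factor of the compact sets
\[
\{(z,x)\in(Z\cap K_j)\times K_j:d_{\sigma,K_j}(z,x)\leq t-1/j\}.
\]

Now choose a weight $\sigma$ that is admissible for $\Gamma$ and has $\|\sigma\|_p<M$. To get one, majorize a nearly optimal admissible function by the Vitali--Carath\'eodory theorem and add a small constant. The function $f=u_{\sigma,E}$ equals $0$ on $E$ and $1$ on $F$. Fix $a>0$ with
\[
4a<\min\{\dist(E,F),\dist(E\cup F,X\setminus G)\},
\]
and let $K$ be the compact set $E_{2a}\cup F_{2a}$. By Lusin's theorem there is a compact set $L\subset G$ such that $f|_L$ is continuous and $\mu(G\setminus L)$ is so small that the weight
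\[
\rho=2\sigma+a^{-1}\chi_{G\setminus L}
\]
has $\|\rho\|_p<2M$. We claim that for some $0<\delta<a$ every rectifiable path from $E_\delta$ to $F_\delta$ in $G$ has $\rho$-integral at least $1$. The lemma then holds with $u=u_{\rho,E_\delta}$.

If the claim fails, there are numbers $\delta_j\to0$ in $(0,a)$ and rectifiable paths $\gamma_j$ in $G$, from $x_j\in E_{\delta_j}$ to $y_j\in F_{\delta_j}$, with $\int_{\gamma_j}\rho\,ds<1$. The length of $\gamma_j$ exceeds $2a$. Its initial and final subpaths of length $a$ lie in $K$, and both meet $L$, because $\rho\geq1/a$ outside $L$. Choose points $x_j'$ and $y_j'$ of $L$ on these two subpaths. Cutting $\gamma_j$ there into three pieces gives
\[
d_{\sigma,K}(x_j,x_j')+|f(x_j')-f(y_j')|+d_{\sigma,K}(y_j',y_j)\leq\int_{\gamma_j}\sigma\,ds<\frac12.
\]
Along a subsequence, $x_j\to x\in E$, $y_j\to y\in F$, $x_j'\to x'\in K\cap L$ and $y_j'\to y'\in K\cap L$. Since $d_{\sigma,K}$ is lower semicontinuous and $f|_L$ is continuous,
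\[
1=|f(x)-f(y)|\leq d_{\sigma,K}(x,x')+|f(x')-f(y')|+d_{\sigma,K}(y',y)\leq\frac12,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coarea}]
Suppose that $w<b$ on a Borel set $Z\subset G$. Let $O$ be open with $Z\subset O\subset G$, and let $\varepsilon>0$. Each $x\in Z$ has a radius $r\leq\varepsilon/5$ such that $B(x,5r)\subset O$ and $|v-v(x)|\leq5br$ on $B(x,5r)$. By the $5r$-covering theorem there are countably many disjoint balls $B_i=B(x_i,r_i)$ of this kind with $Z\subset\bigcup_i5B_i$. Then
\[
\Ha_\varepsilon(Z\cap v^{-1}(t))\leq\sum_i\frac{\mu(5B_i)}{5r_i}\,\chi_{[v(x_i)-5br_i,\,v(x_i)+5br_i]}(t).
\]
The integral of the right side over $\R$ is $2b\sum_i\mu(5B_i)\leq Cb\mu(O)$. Apply Fatou's lemma to these majorants along a sequence $\varepsilon\to0$, and then take the infimum over $O$. This gives
\begin{equation}\label{eq:eilenberg}
\int_\R^*\Ha(Z\cap v^{-1}(t))\,dt\leq Cb\mu(Z).
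\end{equation}

Write $g$ as a countable sum $\sum_jc_j\chi_{Z_j}$ with $0<c_j<\infty$ and $Z_j$ Borel. After splitting the sets $Z_j$, we may assume that $b_j/2\leq w<b_j$ on $Z_j$ for some numbers $b_j$. The upper integral is countably subadditive, so by \eqref{eq:eilenberg} the integral to be estimated is at most $C\sum_jc_jb_j\mu(Z_j)\leq2C\int_Ggw\,d\mu$.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

For $S\in\Gamma^*$ let $\nu_S=\Ha|_{S\cap G}$, and let $u_S\colon G\to\{0,1\}$ be the indicator of the component of $G\setminus S$ that contains $F$. Since components are open, $u_S$ is Borel and locally constant on $G\setminus S$. The following isoperimetric inequality comes from the standard device of cutting off around a cover of $S$.

\begin{lemma}\label{lem:iso}
Condition \eqref{eq:control} holds with $u=u_S$ and $\nu=C\nu_S$.
\end{lemma}

\begin{proof}
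Let $B$ have radius $r$, with $2\lambda B\subset G$, and let $\varepsilon>0$. Cover the compact set $S\cap\overline{\lambda B}$ by finitely many balls $B_1,\dots,B_N$ of radii $r_i\leq\varepsilon$ such that
\[
\sum_i\frac{\mu(B_i)}{r_i}\leq\nu_S(2\lambda B)+\varepsilon.
\]
Let $\psi_i$ be $r_i^{-1}$-Lipschitz with $\chi_{B_i}\leq\psi_i\leq\chi_{2B_i}$, and put
\[
f=\max\{u,\psi_1,\dots,\psi_N\},\qquad\rho=\sum_ir_i^{-1}\chi_{3B_i}.
\]
Let $y\in\overline{\lambda B}$. If $y\in S$, then $f=1$ near $y$. If $y\notin S$, then $u$ is constant near $y$. In both cases $\Lip f(y)\leq\rho(y)$. As $\rho$ is bounded, it is an upper gradient of $f$ in $\overline{\lambda B}$. Moreover $f=u$ outside $\bigcup_i2B_i$. By \eqref{eq:PI} and doubling,
\begin{align*}
\int_B|u-u_B|\,d\mu&\leq\int_B|f-f_B|\,d\mu+2\int_B|f-u|\,d\mu\\
&\leq2C_Pr\sum_i\frac{\mu(3B_i)}{r_i}+2\sum_i\mu(2B_i)\\
&\leq C(r+\varepsilon)\big(\nu_S(2\lambda B)+\varepsilon\big).
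\end{align*}
Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The families
\begin{align*}
\Gamma_j&=\{\gamma\in\Gamma:\gamma\text{ lies in }K_j\},\\
\Gamma_j^*&=\{S\in\Gamma^*:u_S=0\text{ on }E_{1/j}\text{ and }u_S=1\text{ on }F_{1/j}\}
\end{align*}
increase to $\Gamma$ and $\Gamma^*$. For the second family this holds because $E$ and $F$ are compact subsets of different open components of $G\setminus S$. By Lemma \ref{lem:increasing}, $M_j=(\modd_p\Gamma_j)^{1/p}$ is positive for large $j$. Fix such a $j$ and put $\delta=1/j$.

The $p$-integrable admissible functions for $\Gamma_j$ form a nonempty convex set in $L^p(G)$ that misses the open ball of radius $M_j$ about the origin. By the Hahn--Banach theorem there is a Borel function $h$ with $\|h\|_{p^*}=1$ such that
\begin{equation}\label{eq:HB}
\int_Gh\rho\,d\mu\geq M_j\quad\text{for every $\rho\in L^p(G)$ admissible for $\Gamma_j$.}
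\end{equation}
Replacing $h$ by $|h|$, we may assume that $h\geq0$.

Let $S\in\Gamma_j^*$. Lemma \ref{lem:iso} and Proposition \ref{prop:smooth} give a function $v$ with $v=0$ on $E$, $v=1$ on $F$ and $\Lip v\leq CA_\delta\nu_S$. The function $C\chi_{K_j}A_\delta\nu_S$ is bounded, and by \eqref{eq:ug} it is admissible for $\Gamma_j$. Hence \eqref{eq:HB} and \eqref{eq:adjoint} yield
\[
M_j\leq C\int_Gh\,A_\delta\nu_S\,d\mu=C\int_{S\cap G}A_\delta^*h\,d\Ha.
\]
This says that $CM_j^{-1}A_\delta^*h$ is admissible for $\Gamma_j^*$. By Lemma \ref{lem:average},
\[
(\modd_{p^*}\Gamma_j^*)^{1/p^*}\leq CM_j^{-1}\|A_\delta^*h\|_{p^*}\leq C(\modd_p\Gamma_j)^{-1/p}.
\]
Let $j\to\infty$ and apply Lemma \ref{lem:increasing} on both sides.
\end{proof}

\end{document}
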